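# One Label Is Enough at Every Budget: Finite-Sample Optimality in Classifier Comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** A benchmark can spend its budget of noisy labels on labeling many items once or fewer items repeatedly. Dorner and Hardt (2024) show that, for large budgets, single labels identify the better of two binary classifiers more often than majority votes do. They conjecture that the same is true at every budget. This paper proves the conjecture in a sharp quantitative form. If the classifiers disagree with probability at most one half, single labels beat majority voting with only three quarters of its budget, and we find the optimal fraction for each number of annotators. We also characterize when the conjectured inequality extends to arbitrarily dependent classifiers: exactly when they disagree with probability at most four fifths. Finally, for disagreement up to one half, labeling each item once and comparing scores is exactly minimax among all adaptive relabeling designs and decision rules.

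## 1. Introduction

Classifiers are usually scored against labels that are themselves imperfect. The customary remedy is to have several annotators label each item and to record the majority. With a fixed budget, however, every repeated label is a new item forgone.

Dorner and Hardt (2024) study this trade-off when the goal is to identify the more accurate of two binary classifiers. They compare $mn$ items labeled once with $n$ items labeled by a majority of $m$ annotators. Using Cramér's theorem, they prove that single labels are better once $n$ is sufficiently large. Their argument compares exponential rates, so it does not cover any given budget. They conjecture, with numerical support, that the comparison holds for every $n$. The distinction matters most when the classifiers are close and the benchmark has a substantial chance of ranking them incorrectly.

We show that the conjecture is true, with room to spare. We first determine how many single labels are needed to beat $n$ majority labels. If the classifiers disagree with probability at most $1/2$, then $\kappa_m n$ suffice, where $\kappa_3=9/4$ and $\kappa_m/m$ decreases to $2/\pi$. This holds for every $n$, every accuracy gap and every label accuracy, and no smaller constant works. The condition on disagreement covers classifiers with independent errors that are no worse than chance. It also covers any two classifiers that are at least 75% accurate.

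We then allow arbitrary disagreement. If tied scores are resolved by a coin toss, single labels are always at least as good as majority votes of the same total cost. If ties count as failures, as they do in the conjecture, single labels are always better if and only if the disagreement probability is at most $4/5$.

Third, we look beyond majority voting. A designer could relabel only contested items, stop when annotators agree, or weight items by the margin of their votes. For disagreement up to $1/2$, we show that no such procedure has a smaller worst-case error than labeling once and comparing scores. Finally, two examples show that this conclusion can fail under heavy disagreement or with three classes.

The paper contributes first to the literature on repeated labeling, which includes the aggregation model of Dawid and Skene (1979). Sheng, Provost and Ipeirotis (2008), Khetan, Lipton and Anandkumar (2018), and Cheng, Asi and Duchi (2022) study how repeated labels affect training. Dorner, Nastl and Hardt (2025) bound the gains from using model judges in evaluation. The closest work is Dorner and Hardt (2024), whose model and reduction to three-valued votes we adopt. We are not aware of an earlier proof of their conjecture, or of an exact optimality result over adaptive designs in this setting.

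Second, the paper relates to jury theorems and the comparison of experiments. That direct majorities outperform two-tier majorities is classical (Boland, Proschan and Tong, 1989). Our problem differs because an item on which the classifiers agree abstains, and all of its labels abstain with it. Our analysis of adaptive designs has two ingredients. One is the two-leaf case of the "stringy tree" domination of Evans, Kenyon, Peres and Schulman (2000), which we reprove in the form we need. The other is a positivity property of the Hellinger transform, a standard tool (Torgersen, 1991), for votes that abstain at least half of the time.

Section 2 describes the setting. Section 3 proves the conjecture and measures the cost of majority voting. Section 4 treats arbitrary disagreement. Section 5 studies optimal designs, and Section 6 concludes. Appendix A allows label accuracy to vary across items. All proofs are in Appendix B.

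## 2. Setting

An item has a true class $y\in\{-1,1\}$ and receives predictions $f_1,f_2\in\{-1,1\}$ from two classifiers. We call the joint law of $(y,f_1,f_2)$ the *population*. Two of its features matter:
$$
\delta:=P(f_1\ne f_2)\quad\text{(disagreement)},\qquad \varepsilon:=P(f_1=y)-P(f_2=y)\quad\text{(accuracy gap)}.
$$
We number the classifiers so that $0<\varepsilon\le\delta$. The evaluator does not know which one is better. Write $\eta:=1-\delta$ and $a:=\varepsilon/\delta$.

**Assumption 1** (Random Sampling). *Items are independent draws from the population.*

**Assumption 2** (Label Noise). *Each label of an item equals $y\xi$. The signs $\xi$ are independent of each other and of the items, and $P(\xi=1)=q\in(1/2,1]$.*

We maintain both assumptions in the main analysis and write $b:=2q-1$.

### 2.1 Majority Voting and the Conjecture

A classifier's score is the number of items on which it matches the recorded label $r$. Each item contributes $r(f_1-f_2)/2$ to the difference in scores, and we call this contribution a *vote*. A vote has *strength* $s$ if it equals $0$ with probability $\eta$ and equals $\pm1$ with probability $\delta(1\pm s)/2$.

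Let $M_k(s)$ be the expected sign of a sum of $k$ independent $\pm1$ variables with mean $s$. We set $\operatorname{sgn}0=0$, so that $M_0=0$. Throughout, $m\ge3$ is odd. A single label and a majority of $m$ labels produce votes of strength
$$
t:=ab\qquad\text{and}\qquad t_m:=aM_m(b),
$$
respectively. Let $S_N(s)$ be a sum of $N$ independent votes of strength $s$, and define
$$
A_N(s):=P\big(S_N(s)>0\big),\qquad B_N(s):=A_N(s)+\tfrac12P\big(S_N(s)=0\big).
$$
Thus $A_N$ is the probability that the better classifier wins outright. The quantity $B_N$ is the probability that it is selected when a coin resolves ties.

**Conjecture** (Dorner and Hardt, 2024). *Suppose the classifiers err independently and have accuracies $p\ge1/2$ and $p+\varepsilon$. Then, for every $n\ge1$ and every odd $m\ge3$,*
$$
A_{mn}(t)>A_n(t_m).\tag{1}
$$

**Remark 1.** Under these hypotheses, $\delta=\frac12\big[1-(2p-1)(2p+2\varepsilon-1)\big]\le\frac12$. Without independence, $\delta$ is at most the sum of the two error rates. None of our results requires independent errors.

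## 3. How Much Does Majority Voting Cost?

Majority voting replaces many weak votes by a few strong ones. The next proposition gives a simple condition under which the weak votes are preferable.

**Proposition 1.** *Let $\delta\le1/2$, $t\in(0,1]$ and $s\in[0,1]$. If the integers $N>n\ge1$ satisfy*
$$
(1-t^2)^N\le(1-s^2)^n,\tag{2}
$$
*then $A_N(t)>A_n(s)$ and $B_N(t)\ge B_n(s)$.*

The proof expresses the probabilities of errors and of ties as $N$th moments under one fixed distribution. When votes abstain at least half of the time, the variables being raised to the power $N$ are nonnegative, and the comparison can be made pointwise.

To apply the proposition to majority labels, define
$$
\kappa_m:=\left[\frac{m}{2^{m-1}}\binom{m-1}{(m-1)/2}\right]^2 .
$$

**Theorem 1.** *Let $\delta\le1/2$, and let $m\ge3$ be odd.*

1. *For every $\varepsilon$, $q$, $n\ge1$ and integer $N\ge\kappa_mn$, we have $A_N(t)>A_n(t_m)$ and $B_N(t)\ge B_n(t_m)$.*
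2. *For every $\varepsilon$ and every $\kappa\in(0,\kappa_m)$, there is a $q$ such that $A_{\lceil\kappa n\rceil}(t)<A_n(t_m)$ for all large $n$.*

The ratio $\kappa_m/m$ is $0.75$ for $m=3$, about $0.703$ for $m=5$, and decreases to $2/\pi\approx0.637$. Up to rounding, majority voting therefore wastes at least a quarter of any budget. Taking $N=mn$ and using Remark 1 settles the conjecture.

**Corollary 1.** *The conjecture of Dorner and Hardt is true.*

For particular parameters, (2) gives larger savings. Suppose that $q=0.9$, $\delta=0.1$ and $\varepsilon=0.02$. Then $t=0.16$ and $t_3=0.1888$, and (2) holds with $s=t_3$ whenever $N\ge1.4n$. Hence 1,400 single labels outperform 3,000 labels spent on 1,000 majorities of three.

## 4. When Do Single Labels Beat Majority Voting?

Dependent classifiers may disagree more than half of the time, and the pointwise comparison behind Proposition 1 then fails. The following result covers every $\delta$ when the two designs have the same cost. The answer depends on how ties are treated.

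**Theorem 2.** *Fix $\delta\in(0,1]$.*

1. *For all $\varepsilon$, $q$, $n\ge1$ and odd $m\ge3$, we have $B_{mn}(t)\ge B_n(t_m)$. The inequality is strict if $\delta<1$.*
2. *Inequality (1) holds for all $\varepsilon$, $q$, $n\ge1$ and odd $m\ge3$ if and only if $\delta\le4/5$. If $4/5<\delta<1$, it is strictly reversed for $m=3$, $n=1$ and $q$ close to $1/2$.*

Together, the two parts show that majority voting can win only by avoiding ties. If the classifiers almost always disagree, one item rarely produces a tie. Three items do so more often, because any one of them may abstain while the other two cancel.

## 5. Optimal Designs

We now allow the designer to choose where each label goes. An unlimited supply of items is available, and the budget is $N$ labels.

**Definition 1.** A *design* selects, in each of $N$ steps, a new or previously labeled item to receive one label. The choice may depend on earlier labels and on independent randomization. A *decision rule* then names one classifier, using this history and both classifiers' predictions on all items.

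A design does not see the predictions, which reflects a benchmark built before the classifiers it will evaluate. Let $\mathcal P(\delta,\varepsilon)$ be the set of populations with disagreement $\delta$ in which one of the two classifiers is better by $\varepsilon$. The *worst-case error* of a design and decision rule is the largest probability, over $\mathcal P(\delta,\varepsilon)$, of naming the worse classifier. Both the design and the rule may depend on $(\delta,\varepsilon,q)$.

**Theorem 3.** *Let $\delta\le1/2$ and $N\ge1$. Every design and decision rule has worst-case error at least $1-B_N(t)$. The bound is attained by labeling $N$ items once each and naming the classifier with the higher score, with ties resolved by a coin toss.*

The optimal procedure uses none of the parameters, so it is exactly minimax for all of them at once. The proof identifies two losses from a repeated label. First, the label cannot correct for an item that happens to favor the worse classifier. Second, it is useful only when the item's earlier labels are also useful, which is when it adds least.

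If the predictions are available before labeling, the designer can avoid items on which the classifiers agree and can react to the running score. Repeated labels still do not help.

**Proposition 2.** *Suppose that the design may also depend on all predictions. For every $\delta\in(0,1]$, the smallest worst-case error is $(1-M_N(t))/2$. It is attained by labeling $N$ items with $f_1\ne f_2$ once each and comparing scores, with ties resolved by a coin toss.*

### 5.1 Two Settings in Which Relabeling Helps

Theorem 3 needs some bound on disagreement. Let $N=3$ and $\varepsilon=\delta<1$. Label one item twice and another once, and score the classifiers against all three labels. Since $M_2(t)=M_1(t)=t$, the expected sign of the score difference is $\delta^2M_3(t)+2\delta\eta t$. With three single labels it is $\delta^3M_3(t)+3\delta\eta t$. The first exceeds the second by
$$
\delta\eta\big(\delta M_3(t)-t\big)=\delta\eta t\left(\frac{\delta(3-t^2)}2-1\right),
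$$
which is positive when $\delta>2/3$ and $t$ is small. We do not determine how far Theorem 3 extends into the range $1/2<\delta\le2/3$.

The restriction to two classes also matters. Suppose there are three classes, and a wrong label is equally likely to be either wrong class. With probability $\varepsilon$, only $f_1$ is right. With probability $\delta-\varepsilon$, the classifiers give different wrong answers. Otherwise both are right. A vote equals $+1$ and $-1$ with probabilities
$$
\pi_+=\varepsilon q+(\delta-\varepsilon)\frac{1-q}2,\qquad \pi_-=\delta\,\frac{1-q}2 .
$$
For sums of independent three-valued votes with $\pi_+>\pi_->0$, the Cramér–Chernoff theorem (Chernoff, 1952) states that
$$
\lim_{N\to\infty}-\frac1N\log P(S_N\le0)=-\log\Big(1-\big(\sqrt{\pi_+}-\sqrt{\pi_-}\big)^2\Big).\tag{3}
$$
As $\varepsilon\to0$, this rate is asymptotic to $\varepsilon^2(3q-1)^2/\big(8\delta(1-q)\big)$.

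A plurality of three labels, with ties resolved at random, is a label of the same kind with accuracy $3q^2-2q^3+q(1-q)^2/2$. For $q=0.9$ this accuracy is $0.9765$, and the ratio of the two rates tends to about $5.48$. The ratio exceeds the cost factor of $3$. Hence, for any $\delta$, triple labeling is better when $\varepsilon$ is small and the budget is large.

## 6. Conclusion and Implications for Benchmark Design

For comparing binary classifiers, the case for single labels does not depend on having a large budget. When the classifiers disagree at most half of the time, majority voting wastes at least a quarter of the labels. Under homogeneous label noise, adaptive relabeling and reweighting cannot improve on single labels either. A binary benchmark whose purpose is pairwise comparison should then spend its budget on new items. The same advice should not be carried over automatically to multiclass tasks, where repeated labels can filter out items on which both classifiers are wrong.

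## References

Boland, P. J., F. Proschan and Y. L. Tong (1989): "Modelling Dependence in Simple and Indirect Majority Systems," *Journal of Applied Probability*, 26, 81–88.

Cheng, C., H. Asi and J. Duchi (2022): "How Many Labelers Do You Have? A Closer Look at Gold-Standard Labels," arXiv:2206.12041.

Chernoff, H. (1952): "A Measure of Asymptotic Efficiency for Tests of a Hypothesis Based on the Sum of Observations," *Annals of Mathematical Statistics*, 23, 493–507.

Dawid, A. P. and A. M. Skene (1979): "Maximum Likelihood Estimation of Observer Error-Rates Using the EM Algorithm," *Applied Statistics*, 28, 20–28.

Dorner, F. E. and M. Hardt (2024): "Don't Label Twice: Quantity Beats Quality when Comparing Binary Classifiers on a Budget," *Proceedings of the 41st International Conference on Machine Learning*, PMLR 235, 11544–11572.

Dorner, F. E., V. Y. Nastl and M. Hardt (2025): "Limits to Scalable Evaluation at the Frontier: LLM as Judge Won't Beat Twice the Data," *International Conference on Learning Representations*; arXiv:2410.13341.

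Evans, W., C. Kenyon, Y. Peres and L. J. Schulman (2000): "Broadcasting on Trees and the Ising Model," *Annals of Applied Probability*, 10, 410–433.

Khetan, A., Z. C. Lipton and A. Anandkumar (2018): "Learning from Noisy Singly-Labeled Data," *International Conference on Learning Representations*.

Sheng, V. S., F. Provost and P. G. Ipeirotis (2008): "Get Another Label? Improving Data Quality and Data Mining Using Multiple, Noisy Labelers," *Proceedings of KDD*, 614–622.

Torgersen, E. (1991): *Comparison of Statistical Experiments*, Cambridge University Press.

## Appendix A. Item-Dependent Label Accuracy

Some items are harder to label than others, and annotators may share a classifier's mistakes. The comparisons with majority voting allow for both. As in Dorner and Hardt (2024), we require that label errors not favor the worse classifier.

**Assumption 2′** (Item-Dependent Noise). *Each item carries a pair $(b_+,b_-)$ with $1\ge b_+\ge b_-\ge0$ and $b_+>0$. The pairs are i.i.d. and independent of the classes and predictions. Given the items, labels are independent. A label is correct with probability $(1+b_+)/2$ if only $f_1$ is right, and with probability $(1+b_-)/2$ if only $f_2$ is right.*

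With $\alpha_\pm:=(1\pm a)/2$, the two vote strengths become
$$
t=E[\alpha_+b_+-\alpha_-b_-],\qquad t_m=E[\alpha_+M_m(b_+)-\alpha_-M_m(b_-)].
$$

**Proposition 3.** *Under Assumptions 1 and 2′, part 1 of Theorem 1 and part 1 of Theorem 2 remain true, and (1) holds whenever $\delta\le4/5$.*

## Appendix B. Proofs

Define $W_N(s):=E\operatorname{sgn}S_N(s)$ and $T_N(s):=P(S_N(s)=0)$, so that
$$
B_N=\frac{1+W_N}2,\qquad A_N=\frac{1+W_N-T_N}2.\tag{4}
$$
Write $\lambda(s):=\sqrt{1-s^2}$. Let $X$ have density $1/(\pi\sqrt{1-x^2})$ on $(-1,1)$. Its moments $\mu_k:=EX^k$ vanish for odd $k$ and equal $2^{-k}\binom k{k/2}$ for even $k$.

**Lemma 1.** *For $s\in(0,1]$ and $\lambda=\lambda(s)$,*
$$
M_{k+1}(s)-M_k(s)=s\lambda^k\mu_k,\tag{5}
$$
$$
T_N(s)=E(\eta+\delta\lambda X)^N,\qquad 1-W_N(s)=E\Big(1-\frac{\delta s^2}{1+\lambda X}\Big)^N.\tag{6}
$$
*Moreover, $W_N$ is nondecreasing and $T_N$ is nonincreasing on $[0,1]$.*

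*Proof.* A sum of $k$ independent signs with mean $s$ vanishes with probability $\lambda^k\mu_k$. If $k$ is even, one more term changes the sign of the sum only when the sum is zero, which gives (5). If $k$ is odd, the sign changes only through a move from $1$ to $0$ or from $-1$ to $0$. These moves are equally likely, so both sides of (5) vanish.

The number $K$ of nonzero votes is $\operatorname{Bin}(N,\delta)$. Conditioning on it gives $T_N(s)=E[\lambda^K\mu_K]$ and $W_N(s)=EM_K(s)$. The first identity in (6) follows from the binomial theorem. The monotonicity claims follow because $\lambda(s)$ is decreasing and $M_k(s)$ is nondecreasing in $s$.

Since $M_k(s)\to1$ as $k\to\infty$, summing (5) yields
$$
1-M_k(s)=\int_{-1}^1\frac{s\,(\lambda x)^k}{1-\lambda x}\,\frac{dx}{\pi\sqrt{1-x^2}}.
$$
Substitute $x=(z+\lambda)/(1+\lambda z)$, which maps $(-1,1)$ onto itself. Then
$$
1-\lambda x=\frac{s^2}{1+\lambda z},\qquad \sqrt{1-x^2}=\frac{s\sqrt{1-z^2}}{1+\lambda z},\qquad dx=\frac{s^2\,dz}{(1+\lambda z)^2}.
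$$
Hence $1-M_k(s)=E\big(1-s^2/(1+\lambda X)\big)^k$. Averaging over $K$ gives the second identity in (6). ∎

**Lemma 2.** *Let $m\ge3$ be odd. Then $M_m$ is increasing and concave on $[0,1]$, $M_m'(0)^2=\kappa_m$, and $1<\kappa_m\le3m/4$. Moreover,*
$$
1-M_m(s)^2\ge(1-s^2)^{\kappa_m}\qquad\text{for all }s\in[0,1].\tag{7}
$$

*Proof.* Put $\kappa=\kappa_m$, $c=\sqrt\kappa$ and $h=(m-1)/2$. Differentiating the binomial tail gives $M_m'(s)=c(1-s^2)^h$, which proves the claims about $M_m$ in the first sentence. We have $\kappa_3=9/4$ and $\kappa_{m+2}/\kappa_m=(m+2)^2/(m+1)^2$. Thus $\kappa_m$ increases and $\kappa_m/m$ decreases in $m$, which proves the bounds on $\kappa_m$.

Let $\Psi(s):=(1-s^2)^\kappa+M_m(s)^2-1$ and $\gamma:=\kappa-1-h$. Then $\Psi(0)=\Psi(1)=0$. On $(0,1)$,
$$
\Psi'(s)=2c(1-s^2)^hJ(s),\qquad J(s):=M_m(s)-cs(1-s^2)^\gamma .
$$
With $z=s^2$,
$$
J'(s)=c(1-z)^{\gamma-1}\big[(1-z)^{m+1-\kappa}-1+(1+2\gamma)z\big].
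$$
The bracket vanishes at $z=0$ and is convex in $z$, because $m+1-\kappa\ge1$. Hence $J'$ is nonpositive on an initial interval and nonnegative afterwards, where either interval may be empty. Since $J(0)=0$, the same holds for $J$, and therefore for $\Psi'$. So $\Psi$ is first nonincreasing and then nondecreasing. It vanishes at both endpoints, and thus $\Psi\le0$. ∎

Concavity and $M_m(0)=0$ imply $aM_m(b)\le M_m(ab)$. Therefore
$$
0\le t_m\le M_m(t),\qquad\text{and by (7),}\qquad \lambda(t_m)\ge\lambda(t)^{\kappa_m}\ge\lambda(t)^m.\tag{8}
$$

**Proof of Proposition 1.** Put $\kappa=N/n>1$ and $\lambda=\lambda(t)<1$. Condition (2) says that $\lambda(s)\ge\lambda^\kappa$. By (4) and Lemma 1, increasing $s$ can only increase $A_n(s)$ and $B_n(s)$. We may therefore assume $\lambda(s)=\lambda^\kappa$.

Fix $x\in(-1,1)$, and let $h(l):=(1-l^2)/(1+lx)$, which lies in $[0,2]$ for $l\in[0,1]$. We claim that
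$$
(\eta+\delta\lambda x)^\kappa\le\eta+\delta\lambda^\kappa x,\quad\text{strictly if }x<0,\tag{9}
$$
$$
\big(1-\delta h(\lambda)\big)^\kappa\le1-\delta h(\lambda^\kappa).\tag{10}
$$
Both bases are nonnegative because $\delta\le1/2$. Raising these inequalities to the power $n$ and applying (6) gives $T_N(t)<T_n(s)$ and $W_N(t)\ge W_n(s)$. By (4), this proves the proposition.

Consider (9) first. If $x\ge0$, convexity bounds the left side by $\eta+\delta(\lambda x)^\kappa\le\eta+\delta\lambda^\kappa x$. If $x<0$, the base lies in $(0,1)$, so the left side is strictly less than $\eta+\delta\lambda x\le\eta+\delta\lambda^\kappa x$.

Now consider (10), which is immediate when $\lambda=0$. As functions of $\delta\in[0,1/2]$, its left side is convex and its right side is affine. They agree at $\delta=0$, so it suffices to treat $\delta=1/2$. For $z\ge0$, define
$$
F(z):=-\log\big(1-\tfrac12h(e^{-z})\big)=\log(e^z+x)-\log(\cosh z+x).
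$$
Then $F\ge0$ and $F(0)=0$. With $\lambda=e^{-z}$, inequality (10) reads $F(\kappa z)\le\kappa F(z)$. Differentiation gives
$$
F'(z)=\frac1{e^z+x}\cdot\frac{1+x\cosh z}{\cosh z+x}.
$$
The first factor is positive and decreasing. The second is decreasing, since its derivative with respect to $\cosh z$ is $(x^2-1)/(\cosh z+x)^2$. Hence the positive part $(F')_+$ is nonincreasing.

If $F'(z)>0$, then $F'\ge F'(z)$ on $[0,z]$, so $zF'(z)\le F(z)$. As $F\ge0$, we have $z\,F'(z)_+\le F(z)$ in all cases. Consequently,
$$
F(\kappa z)-F(z)\le(\kappa-1)\,z\,F'(z)_+\le(\kappa-1)F(z).\qquad∎
$$

**Proof of Theorem 1.** If $N\ge\kappa_mn$, then $N>n$, and (8) gives (2) with $s=t_m$. Part 1 follows from Proposition 1.

For part 2, the rate in (3) for votes of strength $s\in(0,1)$ is $I(s):=-\log(\eta+\delta\lambda(s))$. It satisfies $I(s)\sim\delta s^2/2$ as $s\to0$. As $q\downarrow1/2$, we have $t_m/t=M_m(b)/b\to\sqrt{\kappa_m}$, so $I(t_m)/I(t)\to\kappa_m$. Choose $q<1$ with $\kappa I(t)<I(t_m)$. Then, for large $n$,
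$$
1-A_{\lceil\kappa n\rceil}(t)=e^{-n\kappa I(t)+o(n)}>e^{-nI(t_m)+o(n)}=1-A_n(t_m).\qquad∎
$$

The proof of Theorem 2 uses two further lemmas, one for expected signs and one for ties.

**Lemma 3.** *Let $m\ge3$ be odd, let $t\in(0,1]$, and write $M_k=M_k(t)$. If each of $k_1,\dots,k_m$ is zero or a positive odd integer, then*
$$
\frac1m\sum_{i=1}^mM_{mk_i}\le M_{k_1+\dots+k_m}.
$$

*Proof.* Let $\overline M$ be the piecewise linear function on $[0,\infty)$ that equals $M_k$ at $k=0,1,3,5,\dots$. By (5), its successive slopes are $t,\ t\lambda^2\mu_2/2,\ t\lambda^4\mu_4/2,\dots$, where $\lambda=\lambda(t)$. So $\overline M$ is concave. Since $\overline M(0)=0$, the ratio $\overline M(x)/x$ is nonincreasing.

Let $\sigma=\sum_ik_i$. If $\sigma$ is zero or odd, the claim is Jensen's inequality for $\overline M$.

Otherwise, the number $j$ of nonzero $k_i$ is positive and even, so $j\le m-1$. Also $j\le\sigma$. Hence $x:=m\sigma/j\ge\sigma+\sigma/j\ge\sigma+1$. Jensen's inequality over the nonzero terms gives
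$$
\frac1m\sum_iM_{mk_i}\le\frac jm\overline M(x)=\sigma\,\frac{\overline M(x)}x\le\frac\sigma{\sigma+1}M_{\sigma+1}.
$$
For even $\sigma$, induction using $(\sigma+2)\mu_{\sigma+2}=(\sigma+1)\mu_\sigma$ shows that $\sum_{k<\sigma}\mu_k=\sigma\mu_\sigma$. By (5),
$$
M_\sigma=t\sum_{k<\sigma}\lambda^k\mu_k\ge t\lambda^\sigma\sigma\mu_\sigma=\sigma(M_{\sigma+1}-M_\sigma).
$$
Thus $\sigma M_{\sigma+1}/(\sigma+1)\le M_\sigma$. ∎

**Lemma 4.** *Let $Q_N(d):=E(1-d+dX)^N$. If $0\le d'\le d\le4/5$, $n\ge1$, and $m\ge3$ is odd, then $0\le Q_{mn}(d)\le Q_n(d')$.*

*Proof.* Nonnegativity follows from $\mu_k\ge0$. Write $Z=1-d+dX\in[-1,1]$, $Q_N=Q_N(d)$, and $\Delta_j(N):=Q_N-Q_{N+j}$. We first show that
$$
\Delta_2(N)\ge0\ \text{ for odd }N\ge1,\qquad \Delta_3(N)\ge0\ \text{ for odd }N\ge3.\tag{11}
$$
If $d\le1/2$, then $Z\in[0,1]$ and (11) is immediate. Otherwise, put $\rho=2d-1\in(0,1)$. The density of $Z$ is $g(z)=1/\big(\pi\sqrt{(1-z)(z+\rho)}\big)$ on $(-\rho,1)$ and zero elsewhere. For odd $N$,
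$$
\Delta_j(N)=\int_0^1z^Ne_j(z)\,dz,\qquad e_j(z):=(1-z^j)g(z)-\big(1-(-z)^j\big)g(-z).
$$
On $(\rho,1)$ we have $g(-z)=0$, so $e_j\ge0$. On $(0,\rho)$ we have
$$
(1-z)(z+\rho)-(1+z)(\rho-z)=2z(1-\rho)>0,
$$
so $g(z)<g(-z)$ and $e_j\le0$. Thus $(z^2-\rho^2)e_j(z)\ge0$, which gives $\Delta_j(N+2)\ge\rho^2\Delta_j(N)$.

It remains to check the two initial cases. Using $\mu_2=1/2$, $\mu_4=3/8$, $\mu_6=5/16$ and $w:=d/(1-d)\le4$,
$$
\Delta_2(1)=\tfrac12d(1-d)(4-5d)\ge0,\tag{12}
$$
$$
\begin{aligned}
\frac{\Delta_3(3)}{(1-d)^6}&=\big(1+\tfrac32w^2\big)(1+w)^3-\big(1+\tfrac{15}2w^2+\tfrac{45}8w^4+\tfrac5{16}w^6\big)\\
&=w(3-3w+w^2)+\tfrac98w^3(4-w)+\tfrac1{16}w^5(24-5w)\ge0.
\end{aligned}
$$
This proves (11).

For odd $N$, we have $Q_N'(d)=-N\,E[Z^{N-1}(1-X)]\le0$, so $Q_N(d)\le Q_N(d')$. If $n$ is odd, (11) therefore gives $Q_{mn}(d)\le Q_n(d)\le Q_n(d')$. If $n$ is even, then $mn\ge n+4$ and
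$$
Q_{mn}(d)\le Q_{n+4}(d)\le Q_{n+1}(d)\le Q_{n+1}(d')\le Q_n(d').
$$
The second step is (11). The first and last steps hold because an even moment of a variable in $[-1,1]$ is at least as large as every higher moment. ∎

**Proof of Theorem 2.** For part 1, let $K_1,\dots,K_m$ be independent $\operatorname{Bin}(n,\delta)$ variables. For $k\ge1$, let $k^\circ$ be the largest odd integer not exceeding $k$, and set $0^\circ=0$. We claim that
$$
M_k(t_m)=M_{k^\circ}(t_m)\le M_{k^\circ}\big(M_m(t)\big)\le M_{mk^\circ}(t).
$$
The first two steps follow from (5) and (8). For $k\ge1$, the third expression is the mean of a majority of majorities, which is an odd $\pm1$-valued function $\phi$ of $mk^\circ$ independent signs with mean $t$. Any such function has mean $\frac12\sum_v\phi(v)\big(P(v)-P(-v)\big)$. The simple majority maximizes this sum term by term, which proves the claim.

By Lemma 3, and because $M_k(t)$ is nondecreasing in $k$,
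$$
W_n(t_m)\le E\Big[\frac1m\sum_iM_{mK_i^\circ}(t)\Big]\le E\,M_{\sum_iK_i^\circ}(t)\le E\,M_{\sum_iK_i}(t)=W_{mn}(t).
$$
If $\delta<1$, the event $K_1=1$, $K_2=\dots=K_m=0$ has positive probability. On this event the inequality of Lemma 3 is strict, since $M_m(t)\le\sqrt{\kappa_m}\,t<mt$. Part 1 now follows from (4).

For sufficiency in part 2, let $\delta\le4/5$ and $\lambda=\lambda(t)$. Define
$$
d:=\frac{\delta\lambda}{\eta+\delta\lambda},\qquad d':=\frac{\delta\lambda^m}{\eta+\delta\lambda^m},
$$
so that $d'\le d\le\delta$. Convexity gives $(\eta+\delta\lambda)^m\le\eta+\delta\lambda^m$. By (6) and Lemma 4,
$$
T_{mn}(t)=(\eta+\delta\lambda)^{mn}Q_{mn}(d)\le(\eta+\delta\lambda^m)^nQ_n(d')=E(\eta+\delta\lambda^mX)^n\le T_n(t_m).
$$
The last step uses (8) and $\mu_k\ge0$. Together with the strict inequality in part 1 and (4), this proves (1).

For necessity, let $4/5<\delta<1$. As $q\downarrow1/2$, both $t$ and $t_3$ tend to zero. By (4), (6) and the identity in (12),
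$$
A_3(t)-A_1(t_3)\to\tfrac12\big(Q_1(\delta)-Q_3(\delta)\big)=\tfrac14\delta(1-\delta)(4-5\delta)<0.
$$
If $\delta=1$, the two sides of (1) are equal when $\varepsilon=1$ and $n=1$. ∎

**Proof of Theorem 3.** The stated procedure has error $1-B_N(t)$ at every population in $\mathcal P(\delta,\varepsilon)$. For the lower bound, we may assume $q<1$, since the error of a fixed procedure at a fixed population is a polynomial in $q$.

*Step 1: a two-point prior.* Take any population in $\mathcal P(\delta,\varepsilon)$ in which $f_1$ is better, and let $\nu$ be the law of $(yf_1,yf_2)$. Let $\theta$ be a uniform sign. For each item, draw $y$ uniformly and draw $(c_1,c_2)\sim\nu$ independently. Exchange $c_1$ and $c_2$ if $\theta=-1$, and set $(f_1,f_2)=(yc_1,yc_2)$. Both values of $\theta$ give populations in $\mathcal P(\delta,\varepsilon)$. It suffices to bound the probability of guessing $\theta$ incorrectly.

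Let $H_j$ be the history after $j$ labels, including the design's randomization. It is independent of $\theta$ and of the pairs $(c_1,c_2)$. The likelihood of the labels factors over items. So, given $H_j$, the classes $y_i$ are independent with means
$$
\tau_i=\tanh(L_i\operatorname{artanh}b)\in(-1,1),
$$
where $L_i$ is the sum of the labels of item $i$ so far.

Given $H_N$ and $\theta$, the variables $V_i:=(f_{1i}-f_{2i})/2$ are therefore independent votes of strength $\theta a\tau_i$. When $V_i=0$, the law of the common prediction does not depend on $\theta$. Hence the $V_i$ are sufficient for $\theta$, and unlabeled items carry no information.

Let $R(s_1,\dots,s_k)$ be the Bayes error for $\theta$ from independent votes of strengths $\theta s_1,\dots,\theta s_k$. Define
$$
\Phi_j:=R\big((a\tau_i)_i,\ \underbrace{t,\dots,t}_{N-j}\big),
$$
where the $\tau_i$ are computed from $H_j$ and zero entries may be omitted. The error of any decision rule is at least $E\Phi_N$. For votes of equal strength, the Bayes rule follows the sign of their sum, so $\Phi_0=1-B_N(t)$. It remains to show that $E[\Phi_{j+1}\mid H_j]\ge\Phi_j$.

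*Step 2: the effect of one label.* Suppose the design next selects an item with current mean $\tau$. By symmetry, assume $\tau\ge0$. The updated mean $\tau'$ equals $(\tau\pm b)/(1\pm b\tau)$ with probability $(1\pm b\tau)/2$.

Call the votes of the other items, together with $N-j-1$ votes of strength $\theta t$, the *background*. Let $G(u)$ be the Bayes error from the background and one independent sign with mean $\theta u$. Let $G(u,v)$ be the Bayes error from the background and two independent signs with means $\theta u$ and $\theta v$. Put $s=a\tau$. Conditioning on which votes are zero gives
$$
\Phi_{j+1}=\eta G(0)+\delta G(a\tau'),\qquad \Phi_j=\eta^2G(0)+\delta\eta\big(G(s)+G(t)\big)+\delta^2G(s,t).
$$
Consequently, with expectations conditional on $H_j$,
$$
E\Phi_{j+1}-\Phi_j=\delta\big[EG(a\tau')-G(s,t)\big]+\delta\eta\big[G(0)-G(s)-G(t)+G(s,t)\big].\tag{13}
$$
We show that both brackets are nonnegative.

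*Step 3: the first bracket.* This is the two-leaf comparison of Evans et al. (2000). The function $G(u)$ is even. It is also concave on $[-1,1]$, being a sum of minima of affine functions of $u$. Let $x_+=a(\tau+b)$ and $x_-=a|\tau-b|$, and define
$$
\Gamma(\rho):=\frac{1+\rho}2\,G\Big(\frac{x_+}{1+\rho}\Big)+\frac{1-\rho}2\,G\Big(\frac{x_-}{1-\rho}\Big).
$$
Then $EG(a\tau')=\Gamma(\rho_1)$ with $\rho_1=b\tau$.

The product of two independent signs with means $\theta s$ and $\theta t$ equals $\pm1$ with probability $(1\pm st)/2$, whatever $\theta$ is. Given the product, the first sign has mean $\theta(s\pm t)/(1\pm st)$. Hence $G(s,t)=\Gamma(\rho_0)$ with $\rho_0=st=a^2b\tau\le\rho_1$. Now
$$
\frac{x_-}{1-\rho_0}\le\frac{x_-}{1-\rho_1}\le\frac{x_+}{1+\rho_1}\le\frac{x_+}{1+\rho_0}.
$$
The middle inequality is $|\tanh(u-v)|\le\tanh(u+v)$ for $u=\operatorname{artanh}\tau$ and $v=\operatorname{artanh}b$. The two-point laws defining $\Gamma(\rho_0)$ and $\Gamma(\rho_1)$ have the same mean $(x_++x_-)/2$. Since $G$ lies above its chord between the two outer points, $\Gamma(\rho_1)\ge\Gamma(\rho_0)$.

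*Step 4: the second bracket.* Consider independent $V_i\in\{-1,0,1\}$ with $P_\theta(V_i=\pm1)=\delta_i(1\pm\theta s_i)/2$ and $|s_i|<1$. Half of the log-likelihood ratio is $\Lambda(v)=\sum_iv_i\operatorname{artanh}s_i$. For a standard Cauchy variable $\omega$, we have $e^{-|\Lambda|}=E_\omega e^{\mathrm i\omega\Lambda}$. The Bayes error is therefore
$$
\frac12\sum_v\sqrt{P_1(v)P_{-1}(v)}\;e^{-|\Lambda(v)|}=\frac12E_\omega\prod_i\big(1-\delta_i+\delta_i\psi_{s_i}(\omega)\big),
$$
where $\psi_u(\omega):=\sqrt{1-u^2}\,\cos(\omega\operatorname{artanh}u)\in[-1,1]$.

Apply this formula with $\delta_i=\delta$ for the background and $\delta_i=1$ for the additional signs. The second bracket in (13) equals
$$
\frac12E_\omega\Big[(1-\psi_s)(1-\psi_t)\prod_{i\in\text{background}}(\eta+\delta\psi_{s_i})\Big].
$$
Every factor is nonnegative because $\delta\le\eta$. Thus $(\Phi_j)$ is a submartingale, and $E\Phi_N\ge1-B_N(t)$. ∎

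**Proof of Proposition 2.** The stated procedure takes a majority of $N$ independent signs, each favoring the better classifier with probability $(1+t)/2$. Its error is $(1-M_N(t))/2$.

For the lower bound, again assume $q<1$ and use the prior from Step 1 above. The predictions alone are independent of $\theta$, so condition on them. Labels of items with $f_1=f_2$ then have a law that does not depend on $\theta$.

On an item with $f_1\ne f_2$, the variable $yf_1$ has conditional mean $\theta a$. Record each label $r$ of this item as $rf_1$. Let $L$ be the sum of its earlier records, and put $\tau=\tanh(L\operatorname{artanh}b)$. By Bayes' rule, given $\theta$ and the past, the next record has mean
$$
b\,\frac{\theta a+\tau}{1+\theta a\tau}=\alpha\theta t+\beta,\qquad \alpha:=\frac{1-\tau^2}{1-a^2\tau^2},\qquad \beta:=\frac{b\tau(1-a^2)}{1-a^2\tau^2}.
$$
Since $L$ is an integer, either $\tau=0$ or $|\tau|\ge b$. Hence
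$$
|\beta|\le\frac{\tau^2(1-a^2)}{1-a^2\tau^2}=1-\alpha .
$$
Given a fresh sign $U$ with mean $\theta t$, we can therefore draw a sign with conditional mean $\alpha U+\beta\in[-1,1]$. This reproduces the law of the next record without knowledge of $\theta$.

The whole procedure can thus be simulated from $N$ independent signs with mean $\theta t$. Its error is at least their Bayes error, which is $(1-M_N(t))/2$. ∎

**Proof of Proposition 3.** The proofs of the listed statements use only that $t\in(0,1]$ and $0\le t_m\le M_m(t)$. We have $t>0$ and $t_m\ge0$ because $\alpha_+>\alpha_-$, $b_+\ge b_-$ and $b_+>0$.

Let $u:=\alpha_+b_+-\alpha_-b_-\in(0,b_+]$. Since $M_m$ is concave and vanishes at zero, $M_m(v)\ge(v/b_+)M_m(b_+)$ for $0\le v\le b_+$. Applying this at $v=b_-$ and then at $v=u$ gives
$$
\alpha_+M_m(b_+)-\alpha_-M_m(b_-)\le\frac u{b_+}M_m(b_+)\le M_m(u).
$$
Taking expectations and using Jensen's inequality yields $t_m\le M_m(Eu)=M_m(t)$. ∎
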